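\documentclass[aps,prd,10pt,onecolumn,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\trS}{\operatorname{tr}_S}

\begin{document}

\title{When Does a Wormhole Induce a Monopole?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How much can a star hidden behind a wormhole change the mass felt on our side?
If our side is empty, that mass is known to be constant at first order, and the
Bondi mass cannot grow. We remove the vacuum assumption and bound the mass that
test bodies feel, defined by the radial tidal field. To all orders and without
symmetry, the null energy condition implies that it exceeds the Bondi mass by at
most $\Sigma\sqrt L$. Here $L$ is the luminosity and $\Sigma$ measures the
focusing of outgoing light. The constant is sharp. For ordinary matter, no
first-order signal survives if $\rho+p_r$ decays faster than $r^{-4}$. This
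threshold is optimal: a radially stable thin-shell wormhole with arbitrarily weak,
minimally coupled scalar hair does transmit a periodic $1/r^2$ force, although
its Bondi mass never increases. We compute this force exactly at first order and
bound it for every nonamplifying throat, resonances included.
\end{abstract}

\maketitle

\section{Introduction}

A star that circles the far mouth of a wormhole is hard to see, but its gravity
might reach us. Dai and Stojkovic (DS) glued two Schwarzschild exteriors at
radius $R$ and argued that a mass $\mu$ at radius $A$ on one side shifts the mass
on the other by $b^{\rm DS}=\mu R/A$ \cite{DS}. An eccentric orbit would then
produce a periodic $1/r^2$ force, which has been proposed as a target for
observation \cite{Simonetti,Moiseev}. Slobodov showed that this does not happen
when the observer's side is vacuum \cite{Slobodov}. The mass is then constant at
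first order about Schwarzschild, and the Bondi mass is nonincreasing at all
orders.

Two gaps remain. The fields that thread a wormhole need not stop at its throat.
Moreover, stars respond to curvature, and curvature need not inherit the
monotonicity of the Bondi mass $M_B$. We therefore allow matter and study the
\emph{tidal mass} $M_T$, the mass inferred from the sphere-averaged radial tidal
field. Our main result is
\begin{equation}
 M_T-M_B=\frac12\frac{d\Sigma^2}{du}\le\Sigma\sqrt L .
 \label{main}
\end{equation}
Here $u$ is retarded time, $L=-dM_B/du$, and the length $\Sigma$ measures how
strongly outgoing light rays are focused near infinity. We call its initial
value $Q=\Sigma(u_0)$ the hair of the end. For all $u\ge u_0$ we obtain
\begin{equation}
 M_T(u)\le M_B(u_0)+Q\sqrt{L(u)}+\tfrac14(u-u_0)L(u).
 \label{ceiling}
\end{equation}
All constants are sharp. Only the term containing $Q$ is linear in the wave
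amplitude, and we show that an orbiting star can excite it. The hypotheses are
as follows.

\begin{itemize}
\item Equations~\eqref{main} and \eqref{ceiling} require Bondi asymptotics and
 the null energy condition (NEC) near the observer's infinity. The matching
 lower bound uses the dominant energy condition (DEC) there. Nothing is assumed
 about symmetry, the size of the source or the matter in the throat.
\item The finite-radius version needs the NEC only on the measuring spheres. It
 holds for one-ended wormholes at any separation of the mouths.
\item The induced force is computed at first order in $\mu$, on a static
 spherical background with a massless scalar field. The scalar does not couple
 directly to the stars.
\end{itemize}

Sections~\ref{sec:local} and \ref{sec:scri} prove the bounds at finite radius
and at infinity. Section~\ref{sec:first} gives the first-order criterion, and
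Secs.~\ref{sec:scalar} and \ref{sec:shell} show that it cannot be weakened.
Units are $G=c=1$, and the signature is $(-,+,+,+)$.

\subsubsection*{Relation to earlier work}

Krasnikov objected to the DS signal on the basis of Birkhoff's theorem
\cite{Krasnikov}. Slobodov's results \cite{Slobodov} are the closest to ours, and
we recover his first-order statement as a special case. Several ingredients are
known. We take the variation of the Hawking mass \cite{Hawking} from Bray et al.\
\cite{BHMS}, and the Bondi--Sachs expansion \cite{Bondi,Sachs} with matter from
Flanagan and Nichols \cite{FN}. That the Coulomb curvature differs from the Bondi
mass by a shear term is classical (see Ref.~\cite{HaywardQL}), and
Bi\v c\'ak et al.\ give the corresponding term for scalar fields \cite{BST}. The
identity in Eq.~\eqref{main} is a version of these relations for general matter.
To our knowledge, the inequalities, the $r^{-4}$ criterion and the induced
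monopole are new. Our example extends the shell analysis of Poisson and Visser
\cite{PV} to a dynamical scalar field.

\section{Control of the tidal mass at finite radius}
\label{sec:local}

On any sphere, the tidal mass exceeds the Hawking mass by at most the geometric
mean of an ingoing and an outgoing flux.

Let $S$ be a spacelike sphere of area $4\pi r^2$ and Gauss curvature $K$. Choose
future null normals $l$ (outgoing) and $n$ (ingoing) with $g(l,n)=-2$. Denote
their expansions by $\theta_l,\theta_n$ and their shears by $\sigma_l,\sigma_n$.
Write $T_{ln}=T(l,n)$, and so on, and let $\trS T$ be the trace of the stress
tensor along $S$. With $\hat t,\hat r$ an orthonormal frame normal to $S$, define
\begin{equation}
 m_T=-\frac{r}{8\pi}\oint R_{\hat t\hat r\hat t\hat r}\,dA,\qquad
 m_H=\frac{r}{8\pi}\oint\kappa\,dA,\qquad
 \kappa=K+\tfrac14\theta_l\theta_n .
\end{equation}
The quantity $-R_{\hat t\hat r\hat t\hat r}$ is the relative radial acceleration
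of neighboring free particles per unit separation. It is invariant under radial
boosts and equals $2M/r^3$ in Schwarzschild, where $m_T=M$. By the Gauss--Bonnet
theorem, $m_H$ is the Hawking mass.

The Gauss equation gives $\kappa-\frac12\sigma_l\cdot\sigma_n$ for the sectional
curvature of the tangent plane. The sectional curvature of the normal plane is
$-R_{\hat t\hat r\hat t\hat r}$. It exceeds that of the tangent plane by half the
difference of the two partial traces of the Ricci tensor, which is
$-4\pi(T_{ln}+\trS T)$. Hence
\begin{equation}
 m_T-m_H=-\frac{r}{16\pi}\oint
 \left[\sigma_l\cdot\sigma_n+8\pi(T_{ln}+\trS T)\right]dA .
 \label{gauss}
\end{equation}

For a unit tangent vector $e$ and any $z>0$, the vectors
$k_\pm=zl+z^{-1}n\pm2e$ are future null. They satisfy
\begin{align}
 \tfrac12\left[T(k_+,k_+)+T(k_-,k_-)\right]
 &=z^2T_{ll}+z^{-2}T_{nn}+2T_{ln}+4T_{ee},\\
 T(k_+,k_-)&=z^2T_{ll}+z^{-2}T_{nn}+2T_{ln}-4T_{ee}.
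\end{align}
The first line is nonnegative under the NEC, and the second under the DEC.
Taking the infimum over $z$ and averaging over two orthogonal choices of $e$
gives, respectively,
\begin{equation}
 T_{ln}+\trS T\ge-\sqrt{T_{ll}T_{nn}},\qquad
 T_{ln}+\trS T\le2T_{ln}+\sqrt{T_{ll}T_{nn}} .
\end{equation}
Now introduce the focusing terms of the two Raychaudhuri equations,
\begin{equation}
 \Phi_l=|\sigma_l|^2+8\pi T_{ll},\qquad \Phi_n=|\sigma_n|^2+8\pi T_{nn}.
\end{equation}
The Cauchy--Schwarz inequality gives
$|\sigma_l\cdot\sigma_n|+8\pi\sqrt{T_{ll}T_{nn}}\le\sqrt{\Phi_l\Phi_n}$, so
\begin{equation}
 -I-r\oint T_{ln}\,dA\;\le\;m_T-m_H\;\le\;I,\qquad
 I=\frac{r}{16\pi}\oint\sqrt{\Phi_l\Phi_n}\,dA .
 \label{local}
\end{equation}
The upper bound uses only the NEC. The lower bound uses the DEC.

To follow the mass in time, take spheres $S_t$ of constant area with normal
velocity $\xi=al+cn$. Assume that they sweep out a timelike tube ($a,c>0$) and
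are untrapped ($\theta_l>0>\theta_n$). Let $H=-\frac12(\theta_nl+\theta_ln)$ be
the mean curvature vector and put $\vartheta=g(H,\xi)$, which has zero mean.
Lemma~3 of Ref.~\cite{BHMS}, written in our frame and integrated once by parts,
states that $dm_H/dt=F_{\rm in}-F_{\rm out}+\mathcal N$ with
\begin{align}
 F_{\rm in}&=\frac{r}{32\pi}\oint a|\theta_n|\Phi_l\,dA,\qquad
 F_{\rm out}=\frac{r}{32\pi}\oint c\,\theta_l\Phi_n\,dA,\\
 \mathcal N&=-\frac{r}{16\pi}\oint\left[\vartheta(\kappa-4\pi T_{ln})
 +g(\nabla^\perp_AH,\nabla^{\perp A}\xi)\right]dA .
\end{align}
Here $\nabla^\perp$ is the normal connection. The NEC gives $F_{\rm out}\ge0$,
and therefore
\begin{equation}
 m_T(t)\le m_H(t_0)+\int_{t_0}^t(F_{\rm in}+\mathcal N)\,dt'+I(t).
 \label{finite}
\end{equation}

Since $\vartheta$ has zero mean, we may subtract the mean from its cofactor in
$\mathcal N$. In vacuum, each of $I$, $F_{\rm in}$, $F_{\rm out}$ and $\mathcal N$
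is then built from products of two factors that vanish in spherical symmetry.
Thus $m_T$ is constant at first order about Schwarzschild, as in
Ref.~\cite{Slobodov}, and the nonlinear remainder is explicit. If the mouths
share an exterior, the direct tide of the second mouth simply contributes to
these factors. No limit of large separation is involved.

\section{Sharp bound on the observer-end tidal mass}
\label{sec:scri}

At null infinity the local bound becomes Eq.~\eqref{main}, and it can be
integrated in terms of the luminosity alone.

We adopt the setting of Ref.~\cite[Sec.~II~A]{FN}. The metric is
\begin{equation}
 ds^2=-Ue^{2\beta}du^2-2e^{2\beta}du\,dr
 +r^2\gamma_{AB}(d\theta^A-\mathcal U^Adu)(d\theta^B-\mathcal U^Bdu).
\end{equation}
The determinant of $\gamma_{AB}$ equals that of the round metric $q_{AB}$, and
the expansions in $1/r$ begin as
\[
 U=1-2\mathfrak m/r+O(r^{-2}),\qquad
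 \gamma_{AB}=q_{AB}+C_{AB}/r+O(r^{-2}),\qquad
 \beta,\ \mathcal U^A=O(r^{-2}).
\]
The stress tensor has leading terms
\begin{equation}
 T_{uu}\simeq\hat T_{uu}/r^2,\qquad T_{rr}\simeq\hat T_{rr}/r^4,\qquad
 T_{AB}\simeq\hat T\,q_{AB}/r,
\end{equation}
with $T_{ur}=O(r^{-4})$, $T_{uA}=O(r^{-2})$ and $T_{rA}=O(r^{-3})$. These
falloffs admit electromagnetic and massless scalar radiation. Put
$N_{AB}=\partial_uC_{AB}$ and $M_B=\frac1{4\pi}\oint\mathfrak m\,d\Omega$. Stress
conservation and the field equations give \cite[Eqs.~(2.7b) and (2.11a)]{FN}
\begin{equation}
 \partial_u\hat T_{rr}=-2\hat T,\qquad
 -\frac{dM_B}{du}=L=\oint\left(\frac{N_{AB}N^{AB}}{32\pi}+\hat T_{uu}\right)d\Omega .
 \label{FNlaws}
\end{equation}
We define
\begin{equation}
 \Sigma^2=\oint\left(\frac{C_{AB}C^{AB}}{32\pi}+\hat T_{rr}\right)d\Omega,\qquad
 M_T(u)=\lim_{r\to\infty}m_T .
\end{equation}
The NEC makes $\Sigma^2$ and $L$ nonnegative. All these quantities refer to one
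Bondi frame, which is arbitrary.

On the spheres of constant $u$ and $r$, take $l=\partial_r$ and
$n=2e^{-2\beta}(\partial_u+\mathcal U^A\partial_A-\frac12U\partial_r)$. Then
$\theta_l=2/r$ and $\theta_n=2e^{-2\beta}(D_A\mathcal U^A-U/r)$, where $D_A$ is
the round derivative. It follows that $m_H\to M_B$. In an orthonormal frame, the
remaining quantities behave as
\begin{equation}
 \sigma_l\simeq-\frac{C}{2r^2},\quad \sigma_n\simeq\frac Nr,\quad
 T_{ll}\simeq\frac{\hat T_{rr}}{r^4},\quad
 T_{nn}\simeq\frac{4\hat T_{uu}}{r^2},\quad
 \trS T\simeq\frac{2\hat T}{r^3},\quad T_{ln}=O(r^{-4}).
\end{equation}
Equations~\eqref{gauss} and \eqref{FNlaws} now give
\begin{equation}
 M_T-M_B=\oint\left(\frac{C_{AB}N^{AB}}{32\pi}-\hat T\right)d\Omega
 =\frac12\frac{d\Sigma^2}{du}.
 \label{identity}
\end{equation}
Also $\oint r^4\Phi_l\,d\Omega\to8\pi\Sigma^2$ and
$\oint r^2\Phi_n\,d\Omega\to32\pi L$. A second use of Cauchy--Schwarz gives
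$\lim I\le\Sigma\sqrt L$. With Eq.~\eqref{local}, this proves Eq.~\eqref{main}.
The $T_{ln}$ term in Eq.~\eqref{local} is $O(1/r)$, so under the DEC
\begin{equation}
 |M_T-M_B|\le\Sigma\sqrt L .
 \label{twosided}
\end{equation}

For every $\epsilon>0$, Eq.~\eqref{main} implies
$\frac{d}{du}\sqrt{\Sigma^2+\epsilon}\le\sqrt L$. Integrating and letting
$\epsilon\to0$ yields
\begin{equation}
 \Sigma(u)\le Q+\int_{u_0}^u\sqrt{L(u')}\,du' .
 \label{growth}
\end{equation}
Inserting this and the mass-loss law into Eq.~\eqref{main} gives
\begin{equation}
 M_T(u)\le M_B(u_0)+Q\sqrt{L(u)}
 +\int_{u_0}^u\sqrt{L(u')}\left[\sqrt{L(u)}-\sqrt{L(u')}\right]du' .
\end{equation}
The integrand is at most $L(u)/4$, which proves Eq.~\eqref{ceiling}.

To see that the constants are sharp, take a spherical scalar field
$\phi\simeq\phi_\infty+s(u)/r$ with
\begin{equation}
 4\pi T_{ab}=\nabla_a\phi\nabla_b\phi-\tfrac12g_{ab}(\nabla\phi)^2 .
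 \label{scalarT}
\end{equation}
This field obeys the DEC, and $s(u)$ is its free radiative datum. We find
$\Sigma=|s|$, $L=\dot s^2$ and $M_T-M_B=s\dot s$, so Eq.~\eqref{twosided} is an
equality at all times. Now start from $s=Q$, hold $\dot s=\lambda/2$, and raise
$\dot s$ rapidly to $\lambda>0$ just before time $u$. Then $M_T(u)-M_B(u_0)$
approaches $Q\lambda+\frac14\lambda^2(u-u_0)$, the value allowed by
Eq.~\eqref{ceiling}. Vacuum data $C_{AB}=s(u)c_{AB}$ with
$\oint c_{AB}c^{AB}d\Omega=32\pi$ give the same formulas. Even in vacuum,
therefore, the tidal mass can rise while the Bondi mass falls.

\section{Absence of a first-order monopole without hair}
\label{sec:first}

If $Q=0$, the tidal mass is constant at first order, whether or not the
observer's side contains matter.

Assume the DEC, and suppose that $L\le\lambda^2$ from $u_0$ to $u$.
Equations~\eqref{twosided} and \eqref{growth} give the nonperturbative estimate
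\begin{equation}
 |M_T(u)-M_B(u_0)|\le Q\lambda+2\lambda^2(u-u_0).
 \label{amplitude}
\end{equation}
If the radiation excited by the source has amplitude $O(\mu)$, then
$\lambda=O(\mu)$. This is the only smallness condition; it excludes the ejection
of matter at first order. For $Q=0$ the mass then changes by $O(\mu^2)$ on any
fixed interval. Kerr and Kerr--Newman ends have $Q=0$ in a frame with $C_{AB}=0$.
An end that is initially static and spherical, with density $\rho$ and radial
pressure $p_r$, has
\begin{equation}
 Q^2=\lim_{r\to\infty}4\pi r^4(\rho+p_r)
 \label{hair}
\end{equation}
on its symmetric cuts. Vacuum can thus be replaced by $\rho+p_r=o(r^{-4})$.

On a static spherical background, the same criterion governs the acceleration of
a star. The monopole sector is spherically symmetric. In its radial plane, with
$m$ the Misner--Sharp mass, the field equations read \cite{HaywardSph}
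\begin{equation}
 \nabla_a\nabla_br=\frac{m}{r^2}g_{ab}-4\pi r\left(T_{ab}-g_{ab}T^c{}_c\right),
 \label{hess}
\end{equation}
where the trace is two-dimensional. A star released from rest therefore has
$d^2r/d\tau^2=-m_K/r^2$. Writing $p_t$ for the tangential pressure and using
Eq.~\eqref{gauss}, we find
\begin{equation}
 m_K=m+4\pi r^3p_r=m_T+2\pi r^3(\rho+p_r+2p_t).
 \label{kepler}
\end{equation}

To bound this Kepler mass, let $\mathcal G(\mu,y)$ be the sphere average of
$r^2T_{nn}$ at fixed $u$, with $y=1/r$. Assume that the observer-side solution
and its expansion in $y\ge0$ depend smoothly on the amplitude $\mu$, and that the
NEC holds for both signs of $\mu$. Then $\mathcal G\ge0$, while
\[
 \mathcal G(0,y)\simeq Q^2y^2/4\pi,\qquad
 \mathcal G(\mu,0)\le L/\pi\simeq\mu^2L_2/\pi ,
\]
where $L_2=\lim L/\mu^2$. The function and its gradient vanish at the origin, so
its Hessian there is positive semidefinite. Hence
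$|\partial_\mu\partial_y\mathcal G|\le Q\sqrt{L_2}/\pi$.

Now $4p_r=T_{nn}+T_{ll}-2T_{ln}$ in the static frame, and the last two terms are
$O(r^{-4})$. The first-order change of $4\pi r^3p_r$ thus tends to
$\pi\mu\,\partial_\mu\partial_y\mathcal G$. The first-order change of $m$ tends
to that of $M_B$, which is constant. Apart from this constant, the perturbing
acceleration is $-b(u)/r^2$ with $|b|\le Q|\mu|\sqrt{L_2}$.

\section{Transmission of a monopole by scalar hair}
\label{sec:scalar}

At the threshold $\rho+p_r\sim r^{-4}$, an orbiting star does induce a monopole.
Let the source and observer exteriors carry scalar charges $q_1$ and $q_2$. For
each nonzero harmonic $\omega$ of the radial motion, we show that
\begin{equation}
 b_\omega=\tfrac12q_1q_2\,\mu E\,\mathcal T(\omega)\,J_\omega .
 \label{factor}
\end{equation}
Here $E$ is the specific energy of the source, $\mathcal T$ is the transmission
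amplitude of the throat, and $J_\omega$ is the orbital integral \eqref{J}. Our
convention is $b(u)=\sum b_\omega e^{-i\omega u}$.

In either exterior write
\begin{equation}
 ds^2=-e^{2\alpha}f\,dt^2+f^{-1}dr^2+r^2d\Omega^2,\qquad
 f=1-2m/r,\qquad h=e^\alpha f,
\end{equation}
with $\alpha\to0$ at infinity. At first order only the spherical average of the
source affects the monopole. For a geodesic $r=A(t)$, this average has density
$\rho_*=\mu E\,\delta(r-A)/(4\pi r^2e^\alpha)$ and radial pressure
$p_*=v^2\rho_*$, where $v=\dot A/h$. With the scalar \eqref{scalarT}, the field
equations are
\begin{align}
 m'&=\tfrac12r^2f\big(\phi'^2+\dot\phi^2/h^2\big)+4\pi r^2\rho_*,&
 \dot m&=r^2f\phi'\dot\phi-4\pi r^2\rho_*\dot A,\label{meq}\\
 (\ln h)'&=\big[2m/r^2-4\pi r(\rho_*-p_*)\big]/f,&
 \partial_t\big(r^2\dot\phi/h\big)&=(r^2h\phi')' .\label{heq}
\end{align}
The background is the static Fisher solution \cite{Fisher,JNW} of mass $M>0$. It
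has $\phi'=-q/(r^2h)$ and $\alpha'=r\phi'^2$, so that $Q=|q|$.

Set $\delta\phi=\chi=\psi/r$. The linearized equations \eqref{meq} fix both
derivatives of $e^\alpha\delta m+q\chi$, giving
\begin{equation}
 e^\alpha\delta m=\mu E\,\Theta(r-A)-q\chi .
 \label{dm}
\end{equation}
The step function $\Theta$ is present only on the source side. We have dropped
an integration constant, which does not affect harmonics with $\omega\ne0$.
Equations~\eqref{heq} become
\[
 (\delta\ln h)'=\frac{2\,\delta m}{r^2f^2}-\frac{\mu E(1-v^2)}{rh}\delta(r-A),
 \qquad
 \frac{r^2}{h}\ddot\chi=(r^2h\chi')'-q(\delta\ln h)' .
\]
With $dx=dr/h$, they combine into
\begin{equation}
 \ddot\psi-\psi_{xx}+V\psi=\mathcal S,\qquad
 V=\frac{2}{r^3f}\left(mh^2-\frac{q^2}{r}\right),\qquad
 \mathcal S=q\mu E\left[\frac{1-v^2}{r^2}\delta(r-A)-\frac{2\Theta(r-A)}{r^3f}\right].
 \label{master}
\end{equation}
The source-free problem goes back to Ref.~\cite{BK}. The star has no scalar
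charge. It radiates because its gravity disturbs the background hair.

On the observer's side, $\rho=p_r=-p_t$ through first order.
Equation~\eqref{kepler} then gives $m_T=m_K=(rm)'$, and Eq.~\eqref{dm} gives
\begin{equation}
 \delta m_T=\delta m_K=-q_2\,(e^{-\alpha}\psi)' .
 \label{signal}
\end{equation}
For an outgoing wave $\psi\to s_1(u)$, this tends to $b=q_2\dot s_1$, in
agreement with Eq.~\eqref{identity}. By contrast $\delta m=O(1/r)$, so the Bondi
mass is constant at this order. The force comes from the pressure term in $m_K$.
The wave also exerts a second-order $1/r$ force \cite{LSM}, which is smaller
while $r|\dot s_1|\ll|q_2|$.

It remains to find $s_1$. In each exterior, let $X$ be the source-free solution
of frequency $\omega$ that tends to $e^{i\omega x}$. Its Wronskian is
$\operatorname{Im}(\bar XX_x)=\omega$. We take equal background clock rates at
the two ends and a throat with linear, time-independent response. Suppose that no
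wave arrives from the observer's infinity. Between the throat and the orbit,
$\psi_\omega=\mathcal C(\bar X+\mathcal RX)$, and on the observer's side
$\psi_\omega=\mathcal C\,\mathcal TX$. This defines the reflection and
transmission amplitudes. Beyond the orbit, $\psi_\omega$ is a multiple of $X$.

The harmonic $\mathcal S_\omega$ is supported between the turning points of the
orbit. Multiplying Eq.~\eqref{master} by $X$ and integrating across this range
gives
\begin{equation}
 -2i\omega\,\mathcal C=\int X\mathcal S_\omega\,dx=q_1\mu E\,J_\omega .
\end{equation}
The background relation $h'/h=(1-f)/(rf)$ implies
\[
 \left(\frac{X}{hr^2}\right)'+\frac{2X}{r^3fh}=\frac{(hX)'}{h^2r^2}.
\]
With $P$ the radial period, it follows that
\begin{equation}
 J_\omega=\frac1P\int_0^Pdt\,e^{i\omega t}
 \left[\int^{A(t)}\frac{(hX)'}{h^2r^2}\,dr
 -\frac{v^2X}{hr^2}\bigg|_{r=A(t)}\right].
 \label{J}
\end{equation}
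The lower limit is immaterial because $\omega\ne0$. Since
$b_\omega=-i\omega q_2\,\mathcal C\,\mathcal T$, Eq.~\eqref{factor} follows.

The orbital factor does not vanish identically. For a nearly circular orbit
$A=A_0+A_1\cos\omega t$,
\begin{equation}
 J_\omega=\frac{A_1}{2}\,\frac{(hX)'}{h^2r^2}\bigg|_{A_0}+O(A_1^2).
 \label{epicycle}
\end{equation}
The coefficient is nonzero at every radius, because
$\operatorname{Im}[\bar X(hX)']=\omega$.

For a wide orbit, fix the eccentricity and the harmonic number, so that
$\omega^2=O(M/A^3)$ and $v^2=O(M/A)$. Since $V=O(M/r^3)$, the integral equation
for $X$ gives $(hX)'=i\omega+O(M/A^2)$ along the orbit. Therefore
$J_\omega=-i\omega(1/A)_\omega+O(M/A^3)$. At leading order,
\begin{equation}
 b_\omega=-\frac{i\omega q_1q_2}{2R}\,\mathcal T(\omega)\,b^{\rm DS}_\omega,
 \qquad
 |b_\omega|\le\frac{|\omega q_1q_2|}{2R}\,|b^{\rm DS}_\omega| .
 \label{wide}
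\end{equation}
The inequality holds for every throat that does not amplify waves, meaning
$|\mathcal T|\le1$. For charges of order $R$, even a resonance leaves the signal
below the DS value by a factor of order $\omega R$.

\section{Realization in a radially stable wormhole}
\label{sec:shell}

The DS wormhole, threaded by a weak scalar flux, can be radially stable and has
$\mathcal T\ne0$. For a suitable shell it attains the bound \eqref{wide}.

Join two copies of the Fisher exterior at $r=R>2M$, with $R\ne3M$ and
$q_1=-q_2=q$ small. The shell carries no scalar charge, so $\phi$ and its normal
derivative are continuous. Let its radius be $\mathsf r=R+\zeta$, its surface
density $\rho_s$ and its pressure $p_s(\rho_s)$. Put
$w_i=(f_i+\mathsf r_\tau^2)^{1/2}$ on side $i$. Using Eq.~\eqref{hess} for the
shell's acceleration, the Israel conditions \cite{Israel} take the form
\begin{equation}
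 w_1+w_2=-4\pi\mathsf r\rho_s,\qquad
 \sum_{i=1,2}\frac{\mathsf r_{\tau\tau}+m_{K,i}/\mathsf r^2}{w_i}
 =4\pi(\rho_s+2p_s).
 \label{israel}
\end{equation}
In $m_K$ the pressure is taken normal to the shell, which makes no difference at
first order. Continuity of the induced metric relates the two time coordinates
and imposes no further constraint. The scalar energy flux through the shell is
continuous, so $d\rho_s/d\mathsf r=-2(\rho_s+p_s)/\mathsf r$.

The first condition in Eq.~\eqref{israel} then gives
$\delta(w_1+w_2)=4\pi(\rho_s+2p_s)\zeta$. With $d\tau=h\,dt/\sqrt f$, the second
linearizes to
\begin{equation}
 \frac{2f}{h^2}\big(\ddot\zeta+\omega_0^2\zeta\big)
 +\frac{\delta m_{K,1}+\delta m_{K,2}}{R^2}=0,
 \label{shell}
\end{equation}
where, with background quantities evaluated at $R$,
\begin{equation}
 \frac{f}{h^2}\,\omega_0^2=\left(\frac{m_K}{r^2}\right)'-\frac{m_K^2}{R^4f}
 +\frac{4\pi\sqrt f}{R}(\rho_s+p_s)\left(1+2\frac{dp_s}{d\rho_s}\right).
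\end{equation}
At $q=0$ this is the frequency found in Ref.~\cite{PV}, and
$\rho_s+p_s=(3M/R-1)/(4\pi R\sqrt f)\ne0$. For small $q$, the slope
$dp_s/d\rho_s$ can therefore be chosen to give any value of $\omega_0^2$.

Put $\psi_\pm=\psi_1\pm\psi_2$ and $\nu=R^3h/q^2$, so that $h\alpha'=1/\nu$ at the
shell. Continuity of the normal derivative of $\phi$ requires
$\sum_i\delta(\sqrt f\,\phi')_i=0$. The terms containing $\zeta$ cancel because
the charges are opposite, and Eq.~\eqref{dm} leaves $\chi_+'=\alpha'\chi_+$.
Continuity of $\phi$ gives $\psi_-=2q\zeta/(Rh)$. With Eq.~\eqref{dm}, this also
satisfies the linearized first Israel condition. Finally,
$\sum_i\delta m_{K,i}=-q(e^{-\alpha}\psi_-)'$ in Eq.~\eqref{shell}. The boundary
conditions at $R$ are thus
\begin{equation}
 \partial_x\psi_+=\left(\frac hR+\frac1\nu\right)\psi_+,\qquad
 \partial_x\psi_-=\frac{\psi_-}{\nu}+\nu\big(\ddot\psi_-+\omega_0^2\psi_-\big).
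 \label{bc}
\end{equation}

Without the orbiting source, Eqs.~\eqref{master} and \eqref{bc} conserve
\begin{equation}
 \mathcal E=\sum_\pm\int\big(\dot\psi_\pm^2+\psi_{\pm,x}^2+V\psi_\pm^2\big)dx
 +\left[\left(\frac hR+\frac1\nu\right)\psi_+^2
 +\left(\frac1\nu+\nu\omega_0^2\right)\psi_-^2+\nu\dot\psi_-^2\right]_R .
\end{equation}
As $q\to0$, $mh^2$ tends uniformly to $M(1-2M/r)^2$ on $r\ge R$. Hence $V>0$ for
small $q$. If $\omega_0^2>0$, then $\mathcal E$ is positive and no spherical mode
grows.

At frequency $\omega$, Eq.~\eqref{bc} reads $\partial_x\psi_\pm=B_\pm\psi_\pm$
with $B_+=h/R+1/\nu$ and $B_-=1/\nu+\nu(\omega_0^2-\omega^2)$. Define
$D_\pm=X_x-B_\pm X$ at $R$. These are nonzero by the Wronskian. The boundary
conditions give $\mathcal R\pm\mathcal T=-\bar D_\pm/D_\pm$, and hence
\begin{equation}
 \mathcal T(\omega)=\frac{i\omega(B_+-B_-)}{D_+D_-}.
 \label{T}
\end{equation}
This vanishes for at most one positive frequency. Stable circular orbits with
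$A_0>\max(6M,R)$ persist for small $q$, and their radial frequencies fill an
interval. By Eqs.~\eqref{factor} and \eqref{epicycle}, slightly eccentric orbits
therefore produce a nonzero periodic force at first order in $\mu$. This holds
for arbitrarily small $q\ne0$, with the DEC satisfied everywhere off the shell.

Two limits are explicit. For $q\to0$ with $\omega\ne\omega_0$, we have
$|B_-|\to\infty$ and $\mathcal T\to i\omega/(XD_+)$. At low frequency,
$X\to-(r/2M)\ln f$ and $XD_+\to\ln f(R)/2M$. For each harmonic of a wide orbit,
the DS formula is then replaced at leading order by
\begin{equation}
 b(u)=-\frac{q^2M}{|\ln(1-2M/R)|}\,\frac{d^2}{du^2}\left[\frac{\mu}{A(u)}\right].
\end{equation}
At the other extreme, $|\mathcal T|=1$ when $\operatorname{Re}(\bar D_-D_+)=0$.
This equation is linear in $B_-$, with coefficient
$-\operatorname{Re}(\bar XD_+)$. The limit just computed shows that the
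coefficient is nonzero for small $\omega$ and $q$. The solution $B_-$ stays
finite as $q\to0$, so the required $\omega_0^2$ tends to $\omega^2>0$. A radially
stable shell can thus attain the bound \eqref{wide}.

\section{Conclusion}

The absence of monopole induction does not depend on vacuum. It depends on the
absence of hair. Under the NEC, the tidal mass at the observer's end exceeds the
Bondi mass by at most $\Sigma\sqrt L$, to all orders and with a sharp constant.
For matter obeying the DEC, no first-order signal survives if
$\rho+p_r=o(r^{-4})$.

At the threshold the conclusion changes. Scalar hair on both sides lets an
orbiting star produce a periodic $1/r^2$ force while the Bondi mass is
nonincreasing. This is not the DS signal: for wide orbits and a nonamplifying
throat, it is smaller by at least the factor $|\omega q_1q_2|/2R$. Our example is
linear in the source mass, requires the usual exotic shell, and has been shown
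stable only against spherical perturbations. It establishes that the effect is
allowed in general relativity, and that a first-order monopole signal, under the
hypotheses above, would imply hair at the observer's end.

\end{document}
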